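# Bounding the local link between dynamical heterogeneity and static amorphous order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regions of a supercooled liquid that are strongly constrained by their surroundings appear to relax slowly. The evidence for this link between point-to-set correlations and mobility is numerical, and its universality has remained a conjecture. Here, we prove that bulk-averaged static and dynamical overlaps control the correlation between their local counterparts. The result holds for Lennard-Jones and harmonic-sphere mixtures, under Newtonian or Langevin dynamics, uniformly in system size. The local overlaps coincide when their averages share a plateau. For a binary overlap, the correlation coefficient obeys an explicit bound that can remain positive well into structural relaxation. A lattice model attains this bound and shows that, farther from the plateau, the link can have either sign.

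## I. Introduction

A liquid approaching its glass transition slows down by many orders of magnitude while its pair structure hardly changes. Whether some less visible order sets this slowdown is still debated [1,2]. A demanding test of any candidate is local: within one equilibrium sample, the more ordered regions should also be the slower ones.

As far as dynamics is concerned, the initial configuration carries much information about where relaxation will occur [3]. Vibrational amplitudes [4], cage positions [5] and machine-learned descriptors [6] all correlate with later mobility. These correlations are established by simulation, one model at a time.

As for statics, point-to-set (PTS) correlations define amorphous order without reference to a particular motif [7,8]. They can be measured efficiently [9], and related overlap probes resolve this order in space [10]. For lattice spins with Glauber dynamics, Montanari and Semerjian proved that the PTS length and the relaxation time obey $c\,\xi_{\rm PTS}\le\tau\le\exp(C\xi_{\rm PTS}^d)$ [8]. Their bounds concern thermal averages, and do not compare one environment with another.

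That comparison has proved harder. Hocky *et al.* found that the correlation between preferred structures and mobility depends strongly on the model [11]. Charbonneau, Dyer, Lee and Yaida then compared local PTS and dynamical overlaps in the Kob-Andersen liquid [12]. Averaging the dynamics over half the structural relaxation time $\tau_\alpha$, they obtained a Spearman coefficient of $0.47(8)$, and suggested that the link is universal. Mean-field arguments likewise relate static and dynamical overlap fluctuations on the relaxation plateau [13]. To our knowledge, the link has not been proved for any finite-dimensional liquid.

Here we prove a quantitative form of the link and locate its limits.

1. The bulk PTS and relaxation curves give an explicit lower bound on the local correlation (Theorem 1). It holds even for a single Newtonian trajectory.
2. Under Langevin dynamics, a sufficiently large $\tau_\alpha$ is enough. It forces a positive correlation over the window $\tau_\alpha/2$, and a nearly perfect one on the plateau (Theorem 2).
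3. Locality and detailed balance alone do not guarantee a positive link at all scales (Sec. IV E).

The mechanism is simple. Averaging over a few vibrations removes thermal noise from the density profile. Because influence travels at limited speed, a distant cavity wall predicts this averaged profile as well as it predicts the instantaneous one. The same profile is also the starting point of structural relaxation. The static and dynamical observables therefore share a component whose size can be read from bulk data.

Section II specifies the liquids, and Sec. III the overlaps. Section IV defines the local observables and establishes the link. Section V discusses what remains open.

## II. Model and equilibrium estimates

We consider $N$ unit-mass particles of finitely many species in a periodic box of side $L$, in $d\ge2$ dimensions. The temperature lies in a fixed interval $[T_1,T_2]$ with $T_1>0$, and the density is at most $\rho_1$. Constants $C$ and $c$ are uniform over these state points and independent of $N$ and $L$.

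The radial pair potentials $V$ vanish beyond $r_c$ and have locally Lipschitz gradients away from the origin. We suppress species indices. All the potentials of a mixture belong to one of two classes:

- **(L)** $V\ge c|\mathbf x|^{-s}$ near the origin and $|\mathrm{Hess}\,V|\le C|\mathbf x|^{-s'}$, with $s'\ge s>d$.
- **(H)** $V\ge0$ is Lipschitz, $V(0)>0$, and $|\mathrm{Hess}\,V|\le C|\mathbf x|^{-s'}$ with $s'=1$.

Class (L) contains the Kob-Andersen liquid [14], provided its force is made continuous at the cutoff. Class (H) contains harmonic spheres, which Ref. [12] singled out as an open case.

With $U$ the total potential energy, the dynamics is
$$
d\mathbf x_i=\mathbf p_i\,dt,\qquad d\mathbf p_i=-(\nabla_iU+\gamma\mathbf p_i)\,dt+\sqrt{2\gamma T}\,d\mathbf W_i. \tag{1}
$$
It is Newtonian for $\gamma=0$ and Langevin for $\gamma>0$. Initial conditions are canonical, $\langle\cdots\rangle$ is the full equilibrium average, and $\|\cdot\|$ is the root mean square. Particles almost surely never coincide. In class (L) this is because the energy stays finite. In class (H) it is because coincidences have codimension $d\ge2$ in a stationary flow of finite mean speed.

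Let $h(\mathbf x)=C|\mathbf x|^{-s'}$ for $|\mathbf x|\le r_c$, and $h=0$ otherwise. For $C$ large enough, $|\nabla V|\le h$. Integrating the Hessian along a short path outside the ball of radius $\min(|\mathbf x|,|\mathbf y|)$ then gives
$$
|\nabla V(\mathbf x)-\nabla V(\mathbf y)|\le[h(\mathbf x)+h(\mathbf y)]\min(1,|\mathbf x-\mathbf y|). \tag{2}
$$
The local stiffness is thus bounded by $K_i=\sum_{j\ne i}h(\mathbf x_i-\mathbf x_j)$. We need a canonical estimate in the spirit of Ruelle's superstability bounds [15].

**Lemma 1.** *Each moment of the number of particles in a fixed ball is uniformly bounded. Moreover, $\sum_i\langle K_i^\nu\rangle\le CL^d$ for every $\nu\ge1$ in class (L), and for $1\le\nu<d$ in class (H).*

*Proof.* Let $u_i$ be the interaction energy of particle $i$ with the others, and hold the others fixed. Choose $a$ so that a ball of radius $a$ has volume at most $1/(2\rho_1)$. At least half of the box lies farther than $a$ from all other particles, and the mean of $u_i$ over that part is at most $C$. Jensen's inequality gives $\int e^{-u_i/T}d\mathbf x_i\ge cL^d$. The conditional density of $\mathbf x_i$ is therefore at most
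$$
CL^{-d}e^{-u_i/T}. \tag{3}
$$
Hence $\langle e^{u_i/T}\rangle\le C$, and all moments of the positive part $(u_i)_+$ are bounded.

Tile the box with small cubes, and let $n_z$ be the occupancy of cube $z$. Suppose $V\ge V_0$ within a cube, $V\ge-\varepsilon$ everywhere, and each cube interacts with $\mathcal N$ cubes. For small enough cubes, $V_0>0$ and $V_0\ge2\varepsilon\mathcal N$. This follows from $s>d$ in class (L), and from $\varepsilon=0$ in class (H). We have
$$
V_0n_z\le V_0+\max_{i\in z}(u_i)_++\varepsilon\sum_{z'\sim z}n_{z'} .
$$
Take the norm $\langle\sum_z|\cdot|^k\rangle^{1/k}$ and absorb the last term on the left. This gives $\sum_z\langle n_z^k\rangle\le CL^d$, and translation invariance yields the first claim.

Let $n_i$ count the neighbors of $i$ within $r_c$. In class (L), $h\le C(1+V_+)^{s'/s}$. Thus $K_i\le C[n_i+(u_i)_+]^{s'/s}$, and the second claim follows.

In class (H), use $K_i^\nu\le n_i^{\nu-1}\sum_jh^\nu(\mathbf x_i-\mathbf x_j)$. In the $j$th term, bound $n_i$ by the number of particles other than $i$ within $2r_c$ of $\mathbf x_j$. Now integrate over $\mathbf x_i$ using Eq. (3) and $u_i\ge0$. Since $h^\nu$ is integrable for $\nu<d$, the claim follows. ∎

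## III. Overlaps and bulk dynamics

### A. Overlaps

We place the observation point at the origin, and write $B_R$ for the ball of radius $R$ around it. Our overlaps are scalar products,
$$
q(\mathbf X,\mathbf Y)=\phi(\mathbf X)\cdot\phi(\mathbf Y),\qquad|\phi|\le1,
$$
where $\phi$ depends only on the particles in $B_1$. We use two choices.

The *smooth overlap* compares smeared density profiles $\varrho_{\mathbf X}$. Each particle is replaced by a Gaussian and weighted by a Lipschitz window $\psi$ supported in $B_1$, so that
$$
\varrho_{\mathbf X}\cdot\varrho_{\mathbf Y}=\sum_{i,j\ \text{of the same species}}\psi(\mathbf x_i)\psi(\mathbf y_j)\,e^{-|\mathbf x_i-\mathbf y_j|^2/b^2}.
$$
We set $\phi=\varrho/\max(1,|\varrho|)$, which is Lipschitz in each position. This is a scalar-product analogue of the core-averaged overlap of Ref. [12].

The *binary overlap* has $\phi=\sigma$. Here $\sigma=1$ if a particle center lies in $B_b$, for a fixed $b\le1$, and $\sigma=-1$ otherwise. It is an occupation overlap field evaluated at one point.

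### B. Bulk relaxation

Let $\tilde\phi=\phi-\langle\phi\rangle$. The connected autocorrelation function
$$
f(s)=\langle\tilde\phi(\mathbf X_0)\cdot\tilde\phi(\mathbf X_s)\rangle
$$
is even by stationarity, and $|f|\le1$. We define $\tau_\alpha$ as the first time at which $f\le f_0$, for a fixed $f_0>0$. Two time averages of this curve will appear:
$$
\bar f(t)=\frac1t\int_0^tf(s)\,ds,\qquad F(t)=\frac2{t^2}\int_0^t(t-s)f(s)\,ds .
$$

## IV. Local observables

### A. Local dynamics

Following Ref. [12], we measure local sluggishness by a time average along one trajectory:
$$
\bar q_{\rm dyn}=\phi(\mathbf X_0)\cdot A_t,\qquad A_t=\frac1t\int_0^t\tilde\phi(\mathbf X_s)\,ds .
$$
Using $\tilde\phi$ removes the overlap that $\mathbf X_0$ would have with an unrelated configuration. Stationarity gives $\langle\bar q_{\rm dyn}\rangle=\bar f(t)$ and $\|A_t\|^2=F(t)$.

For $t_0\le t$, we also have
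$$
|\langle A_{t_0}\cdot A_t\rangle-\bar f(t)|\le t_0/t. \tag{4}
$$
Indeed, shifting the window in $\bar f(t)$ by $u$ changes it by at most $2u/t$. Averaging over $u\in[0,t_0]$ gives Eq. (4).

### B. Local PTS correlations

Pin the particles outside $B_R$, and let $M_R(\mathbf X_0)$ be the conditional equilibrium average of $\tilde\phi$. The local PTS overlap and its bulk average are
$$
\bar q_{\rm PTS}=\phi(\mathbf X_0)\cdot M_R,\qquad Q(R)=\langle\bar q_{\rm PTS}\rangle=\|M_R\|^2 .
$$
The function $Q$ is nonincreasing and decays on the scale $\xi_{\rm PTS}$. Throughout, $R$ exceeds a large constant $R_0$, and $L\ge4R$.

Our first tool says that $M_R$ remains a good predictor for some time after the pinning is released. Comparing pinned and free dynamics is the strategy of Ref. [8], and propagation bounds of this kind are known for anharmonic lattices [16,17].

**Lemma 2.** *Fix $0<\alpha<1$ in class (L), or $0<\alpha<1/2$ in class (H). For $\gamma\ge0$ and $t_0\ge1$,*
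$$
|\langle M_R\cdot A_{t_0}\rangle-Q(R)|\le\epsilon(R,t_0)\equiv C\,t_0R^{-\alpha}. \tag{5}
$$

*Proof.* Choose a smooth function $0\le\chi\le1$ that equals one on $B_{R-1}$ and zero outside $B_R$. With the same initial condition and noise as Eq. (1), define a pinned dynamics
$$
d\mathbf x_i'=\chi\,\mathbf p_i'\,dt,\qquad d\mathbf p_i'=(-\chi\nabla_iU+T\nabla\chi-\gamma\mathbf p_i')\,dt+\sqrt{2\gamma T}\,d\mathbf W_i ,
$$
where $\chi$ is evaluated at $\mathbf x_i'$. The energy grows at a rate bounded by $T\sum_i|\mathbf p_i'||\nabla\chi|$, apart from the thermostat, so the solution exists for all times.

The frictionless part of the drift, multiplied by the canonical density, has zero divergence. The remaining terms preserve the Maxwell distribution. This dynamics is therefore stationary. Exterior particles do not move, and interior particles never reach the wall, so $M_R$ is conserved. Consequently,
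$$
\langle M_R(\mathbf X_0)\cdot\tilde\phi(\mathbf X_s')\rangle=Q(R).
$$
Since $|M_R|\le2$, it remains to bound $\langle|\phi(\mathbf X_s)-\phi(\mathbf X_s')|\rangle$ for $s\le t_0$.

Define $\nu$ by $\alpha=1-d/(2\nu)$, and put $\lambda=R^{d/(2\nu)}$. Introduce
$$
\delta_i=\min\{1,\,|\mathbf x_i-\mathbf x_i'|+|\mathbf p_i-\mathbf p_i'|/\lambda\},\qquad m_i=\min(|\mathbf x_i|,|\mathbf x_i'|),
$$
$$
\Theta=\max\{e^{2-R},\,\max_i e^{-m_i}\delta_i\}.
$$
The noises cancel in $\mathbf p_i-\mathbf p_i'$, so these functions are absolutely continuous in time. Let $v$ and $K$ be the largest speed and the largest $K_i$ among particles in $B_R$. Define $v'$ and $K'$ likewise for the pinned dynamics.

Almost everywhere, $\dot\Theta$ equals the derivative of a maximizing entry, and it vanishes where $\Theta=e^{2-R}$. Otherwise a maximizing particle $i$ has $m_i<R-2$, so $|\dot m_i|\le v+v'$. Where $\delta_i=1$, its derivative vanishes almost everywhere.

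If $\delta_i<1$, both copies of $i$ lie in $B_{R-1}$ and obey Eq. (1). A neighbor $j$ of either copy has $m_j\le m_i+1+r_c$. Maximality then implies $\delta_j\le e^{1+r_c}\delta_i$. Friction only reduces $|\mathbf p_i-\mathbf p_i'|$, so Eq. (2) gives $\dot\delta_i\le[\lambda+C(K+K')/\lambda]\delta_i$. In all cases,
$$
\dot\Theta\le\kappa\,\Theta,\qquad\kappa=\lambda+v+v'+C(K+K')/\lambda. \tag{6}
$$

Bound each maximum by a sum of powers. Lemma 1 and translation invariance give $\langle K\rangle\le CR^{d/\nu}$, and the Maxwell distribution gives $\langle v\rangle\le CR^{d/(2\nu)}$. Both dynamics are stationary, so $\langle\kappa\rangle\le C\lambda$ at all times. By Markov's inequality, $\int_0^{t_0}\kappa\,ds\le R/2$ except with probability $Ct_0R^{-\alpha}$.

On this good event $\Theta\le e^{2-R/2}$. Any particle with a copy in $B_1$ then has its two copies within $e^{3-R/2}$ of each other. For the smooth overlap, the Lipschitz property gives a mean error of at most $Ce^{-R/2}$. For the binary overlap, a disagreement requires a particle within $e^{3-R/2}$ of the surface of $B_b$. This also has probability at most $Ce^{-R/2}$. ∎

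A Nosé-Hoover thermostat, as used in Ref. [12], adds a force $-\zeta\mathbf p_i$ with $\|\zeta\|=O(N^{-1/2})$. It adds a source $|\zeta|v$ to Eq. (6). At fixed $R$ and $t_0$, this changes $\epsilon$ by $O(N^{-1/2})$.

### C. Local link between the two overlaps

We compare the local overlaps through their Pearson coefficient $P$, their Spearman coefficient $S$, and their mismatch $\Delta=\|\bar q_{\rm dyn}-\bar q_{\rm PTS}\|$. All are taken over equilibrium environments at one state point.

Choose a reference time $t_0$ and set $q_*=F(t_0)$. When $t_0$ spans a few vibrations, $q_*$ is the plateau height. Below, $Q=Q(R)$, $\bar f=\bar f(t)$ and $F=F(t)$.

**Theorem 1.** *Let $\gamma\ge0$, $t\ge t_0\ge1$ and $q_*>0$. Suppose that $Q_-=Q-\epsilon(R,t_0)$ and $f_-=\bar f-t_0/t$ are nonnegative, and define*
$$
J_-=\frac{Q_-f_-}{q_*}-\sqrt{\Big(Q-\frac{Q_-^2}{q_*}\Big)\Big(F-\frac{f_-^2}{q_*}\Big)} .
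$$
*For either overlap,*
$$
\Delta^2\le Q+F-2J_- . \tag{7}
$$
*For the binary overlap, whenever both variances are nonzero,*
$$
P\ge\frac{J_--Q\bar f}{\sqrt{Q(1-Q)(F-\bar f^2)}} . \tag{8}
$$

*Proof.* Let $J=\langle M_R\cdot A_t\rangle$ be the overlap between the resampled cavity and the trajectory. As in Mazur's bound [18], we project onto a slow variable, here $A_{t_0}$. Put $\beta_1=\langle M_R\cdot A_{t_0}\rangle$ and $\beta_2=\langle A_t\cdot A_{t_0}\rangle$, and write
$$
M_R=\frac{\beta_1}{q_*}A_{t_0}+M^\perp,\qquad A_t=\frac{\beta_2}{q_*}A_{t_0}+A^\perp .
$$
The remainders are orthogonal to $A_{t_0}$. Hence
$$
J=\frac{\beta_1\beta_2}{q_*}+\langle M^\perp\cdot A^\perp\rangle,\qquad
\|M^\perp\|^2=Q-\frac{\beta_1^2}{q_*},\qquad\|A^\perp\|^2=F-\frac{\beta_2^2}{q_*}. \tag{9}
$$
Equations (5) and (4) give $\beta_1\ge Q_-$ and $\beta_2\ge f_-$. The Cauchy-Schwarz inequality then yields $J\ge J_-$.

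Because $|\phi|\le1$,
$$
\Delta^2\le\|A_t-M_R\|^2=Q+F-2J, \tag{10}
$$
which proves Eq. (7).

For the binary overlap, $\sigma^2=1$. Thus $\bar q_{\rm PTS}\bar q_{\rm dyn}=M_RA_t$, $\bar q_{\rm PTS}^2=M_R^2$ and $\bar q_{\rm dyn}^2=A_t^2$. The covariance is exactly $J-Q\bar f$, and the variances are $Q(1-Q)$ and $F-\bar f^2$. This proves Eq. (8). ∎

The content is clearest when $R$ and $t$ are large at fixed $t_0$, so that $\epsilon$ and $t_0/t$ are negligible. Then $\beta_1=Q$ and $\beta_2=\bar f$. Let hats denote division by $q_*$. For the binary overlap, Eq. (9) places $P$ in the interval $[P_-,P_+]$, with
$$
P_\pm=\frac{(1-q_*)\,\hat f\,\hat Q^{1/2}\pm\sqrt{(1-\hat Q)(\hat F-\hat f^2)}}{\sqrt{(1-q_*\hat Q)(\hat F-q_*\hat f^2)}} . \tag{11}
$$
The link is therefore positive whenever
$$
(1-q_*)^2\hat f^2\hat Q>(1-\hat Q)(\hat F-\hat f^2). \tag{12}
$$

If the cavity is on its plateau, $\hat Q=1$, the interval collapses to a point. The bulk relaxation curve then *determines* the local correlation coefficient, including at $t\sim\tau_\alpha$. For $q_*<1$, this coefficient is positive as long as $\bar f>0$.

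As an illustration, take $f(s)=q_*e^{-s/\tau}$, $q_*=1/2$ and $t=\tau/2$. Then $\hat f\simeq0.787$ and $\hat F\simeq0.852$. Equation (11) gives $P\simeq0.755$ at $\hat Q=1$, and $P>0$ for all $\hat Q>0.61$. The guarantee thus extends well into the decay of both bulk curves.

In the same limit, Eq. (7) reads, for either overlap,
$$
\Delta^2\le q_*\Big[(\hat Q-\hat f)^2+\Big(\sqrt{\hat Q(1-\hat Q)}+\sqrt{\hat F-\hat f^2}\Big)^2\Big].
$$
When both bulk curves are on the plateau, the right side vanishes. Agreement of the averages then forces the local overlaps to agree, environment by environment.

A small mismatch controls both correlation coefficients. Let $\Sigma$ be the standard deviation of either local overlap. Let $\Pi(\eta)$ be the probability that two independent values of $\bar q_{\rm PTS}$ lie within $\eta$ of each other. Then
$$
P\ge\sqrt{1-\Delta^2/\Sigma^2}\quad(\Delta<\Sigma),\qquad S\ge1-6\,\Pi(\eta)-12\Delta^2/\eta^2 . \tag{13}
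$$

For the first bound, the best linear regression leaves a residual variance $(1-P^2)\Sigma^2\le\Delta^2$. The covariance is at least $\Sigma(\Sigma-\Delta)$, so it is positive.

For the second, break ties at random and normalize ranks to $[0,1]$. Then $1-S$ is six times the mean squared rank difference. That mean is at most the probability that the two overlaps order a random pair of environments differently. Such a pair either has PTS overlaps within $\eta$, or has values of $\bar q_{\rm dyn}-\bar q_{\rm PTS}$ differing by at least $\eta$. The latter has probability at most $2\Delta^2/\eta^2$.

In particular, $S\to1$ as $\Delta\to0$, unless the distribution of $\bar q_{\rm PTS}$ develops atoms.

### D. Sluggish Langevin liquids

Theorem 1 takes the PTS curve as an input. For $\gamma>0$, this input can be removed, because the noise eventually erases whatever the cavity wall does not determine. The next lemma plays the role of the upper bound in Ref. [8]. Its first step parallels the relation between extremality and ergodicity for interacting diffusions [19].

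**Lemma 3.** *Let $\gamma>0$ and $g=\tilde\phi-M_R$. At fixed $R$,*
$$
\epsilon'(R,t)\equiv\sup\Big\|\frac1t\int_0^tg(\mathbf X_s)\,ds\Big\|\longrightarrow0\qquad(t\to\infty),
$$
*where the supremum is over all allowed state points and system sizes.*

*Proof.* We first approximate $g$ by a divergence. Call $R<|\mathbf x|<R+r_c$ the shell. Let $\mathbf y$ list the shell positions, together with the numbers of each species in the shell and in the cavity.

Given $\mathbf y$, the cavity particles have a Boltzmann density $\pi$ that does not depend on $N$ or $L$. It is positive and continuously differentiable on the open set of cavity configurations without coincidences. This set is connected because $d\ge2$. For a smooth field $\mathbf v=(\mathbf v_i)$ compactly supported in it, put
$$
\mathcal D\mathbf v=\sum_i(T\nabla_i\cdot\mathbf v_i-\mathbf v_i\cdot\nabla_iU)=T\pi^{-1}\mathrm{div}(\pi\mathbf v).
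$$
A function in $L^2(\pi)$ orthogonal to every $\mathcal D\mathbf v$ has zero distributional gradient, and is therefore constant. Since $g$ has zero conditional mean, some $\mathcal D\mathbf v$ approximates it within any $\delta>0$. For the smooth overlap, we apply this to finitely many components of $g$ and discard a small remainder.

To make the choice uniform, let $\mathcal K$ be the compact set of $\mathbf y$ with at most $n_0$ particles in all, and no shell particle within $\ell$ of either shell surface. By translation invariance, its complement has probability at most $C(R)(1/n_0+\ell)$.

The approximation error is continuous in $(\mathbf y,T)$. We can therefore cover $\mathcal K\times[T_1,T_2]$ by finitely many neighborhoods, on each of which one field works. Glue these fields with a smooth partition of unity that vanishes when a shell particle nears either surface, and symmetrize over labels. Finally, multiply by a smooth cutoff that vanishes when a particle nears the shell from outside, and equals one if none is within $\ell$.

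The partition and the cutoff commute with $\mathcal D$. The resulting field is smooth on the whole configuration space. It and its derivatives are bounded by polynomials in a local particle number. For large $n_0$ and small $\ell$, it satisfies $\|g-\mathcal D\mathbf v\|\le2\delta$ at every state point.

We next show that $\mathcal D\mathbf v$ averages to zero in time. Let $\mathcal L$ be the generator of Eq. (1), and $\mathcal O$ its friction and noise part. Define
$$
G=\sum_i\mathbf v_i\cdot\mathbf p_i,\qquad H=\sum_j\mathbf p_j\cdot\nabla_jG-T\sum_i\nabla_i\cdot\mathbf v_i .
$$
These are Hermite polynomials of degrees one and two in the momenta, so $\mathcal OG=-\gamma G$ and $\mathcal OH=-2\gamma H$. Direct differentiation gives $\mathcal LG=\mathcal D\mathbf v+H-\gamma G$. Therefore
$$
\mathcal D\mathbf v=\mathcal LG+\mathcal O\Psi,\qquad\Psi=H/(2\gamma)-G .
$$

By Itô's formula, $\int_0^t\mathcal LG\,ds$ is a boundary term plus a martingale of variance $2\gamma Tt\|\nabla_{\mathbf p}G\|^2$.

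For the other term, $2\mathcal O=\mathcal L+\mathcal L^*$, where $\mathcal L^*$ generates the time-reversed process. Add the forward and backward Itô formulas for $\Psi$ [20]. The boundary terms cancel, so $2\int_0^t\mathcal O\Psi\,ds$ is a sum of two martingales, each of variance $2\gamma Tt\|\nabla_{\mathbf p}\Psi\|^2$.

Lemma 1 bounds all these norms uniformly. Hence $\epsilon'\le2\delta+C(R,\delta)t^{-1/2}$ for $t\ge1$, and $\delta$ is arbitrary. ∎

Two consequences follow:
$$
\sqrt{F(t)}\le\sqrt{Q(R)}+\epsilon',\qquad|J-\bar f(t)|\le\epsilon' . \tag{14}
$$
The first is the triangle inequality for the time average of $\tilde\phi=M_R+g$. For the second, $\bar f-J=\langle g(\mathbf X_0)\cdot A_t\rangle$, and time reversal moves the time average onto $g$.

**Theorem 2.** *Let $\gamma>0$, and let the box be sufficiently large.*

*(i) There is $c>0$ with the following property. For each $R\ge R_0$ there is $\tau_*$ such that every state point with $\tau_\alpha\ge\tau_*$ has $P\ge c$ at $t=\tau_\alpha/2$, for the binary overlap.*

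*(ii) For either overlap and each $\delta>0$, there is $\tau_*$ such that every state point with $\tau_\alpha\ge\tau_*$ has $P\ge1-\delta$ for some $R,t\ge1/\delta$.*

*Proof.* We need two lower bounds on fluctuations. Take $\mathcal K$ as above for the radius $R_0$, with probability at least $7/8$. The conditional probability that $B_1$ is empty is positive and continuous in $(\mathbf y,T)$. By compactness, $B_1$ is empty with probability at least some $c_0>0$.

For the binary overlap, $1-Q(R_0)=\langle\sigma\rangle^2+\langle\mathrm{Var}(\sigma|\mathbf y)\rangle$. If $|\langle\sigma\rangle|<1/2$, the cavity is occupied with probability at least $1/4$. It is then occupied, with $\mathbf y\in\mathcal K$, with probability at least $1/8$. On that event, compactness bounds the conditional variance away from zero. In either case, after reducing $c_0$, we have $1-Q(R)\ge c_0$ for all $R\ge R_0$.

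For (i), Eq. (14) shows that the covariance is at least $\bar f(1-Q)-\epsilon'\ge f_0c_0-\epsilon'$. Both variances are at most one, and $\epsilon'(R,\tau_\alpha/2)\to0$ as $\tau_\alpha\to\infty$.

For (ii), fix an integer $k$ and a small $\eta>0$. Using Lemmas 2 and 3 alternately, choose increasing times and radii $t_1,R_1,\ldots,t_k,R_k,t_{k+1}$. Take them all larger than $1/\delta$, with
$$
\epsilon(R_j,t_j)\le\eta,\qquad\epsilon'(R_j,t_{j+1})\le\eta .
$$
These choices do not depend on the state point. Set $\tau_*=t_{k+1}$.

Since $0\le F\le1$, each state point has an index $j\le k$ with $F(t_j)-F(t_{j+1})\le1/k$. Equation (14) gives $Q(R_j)\ge F(t_{j+1})-3\eta$. At $R=R_j$ and $t=t_j$, Eqs. (5) and (10) then give
$$
\Delta^2\le F(t_j)-Q(R_j)+2\eta\le1/k+5\eta .
$$

For the binary overlap, the variance of $\bar q_{\rm PTS}$ is at least $c_0(f_0-3\eta)$. For the smooth overlap, $\bar q_{\rm dyn}$ has mean at least $f_0$ and vanishes when $B_1$ is initially empty. Its variance is thus at least $c_0f_0^2$. Equation (13) completes the proof for large $k$ and small $\eta$. ∎

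### E. Limits of the link

A two-population lattice model, in the spirit of Ref. [21], shows that a restriction like Eq. (12) is necessary.

Take an array of independent Ising chains of two permanent types, with a fraction $\theta$ of type 2. Chains of type $j$ have correlation length $\xi_j$ and heat-bath rate $\omega_j$. Besides its chain spin $s$, each site carries an independent spin $\zeta=\pm1$ of mean $\sqrt{q_*}$, refreshed at unit rate. We observe $\sigma=s\zeta$ at a random site. The dynamics is local and obeys detailed balance.

Choose $1\ll t_0\ll R$, $\xi_1\ll R\ll\xi_2$ and $\omega_1,\omega_2\ll1/t_0$. During $t_0$, the spin $\zeta$ averages out while $s$ stays fixed. The cavity wall determines $s$ only in chains of type 2. In mean square,
$$
A_{t_0}\to\sqrt{q_*}\,s,\qquad M_R\to\sqrt{q_*}\,s\,\mathbb 1_{\text{type 2}} .
$$
Equation (5) therefore holds with vanishing error.

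Now take $t$ long enough for type 2 chains to relax, and then take $\omega_1\ll1/t$. This gives $A_t\to\sqrt{q_*}\,s\,\mathbb 1_{\text{type 1}}$. Hence $\hat Q=\theta$, $\hat f=\hat F=1-\theta$ and $J=0$, so
$$
P\to-q_*\sqrt{\frac{\theta(1-\theta)}{(1-q_*\theta)\,[1-q_*(1-\theta)]}}=P_- .
$$
The lower bound is attained for every $q_*$ and $\theta$. It approaches $-1$ as $q_*\to1$.

If type 1 relaxes and type 2 is frozen instead, then $A_t-M_R\to0$ and $P\to1=P_+$. At $\theta=1/2$, the two systems share the same Gibbs measure and the same limiting values of $q_*$, $Q$, $\bar f$ and $F$. Yet they lie at opposite ends of the interval in Eq. (11), with correlations of opposite sign. This is a local counterpart of the argument that kinetic rules matter independently of static order [22].

## V. Conclusion

We have proved a system-independent link between local PTS and dynamical overlaps in continuum liquids. The two coincide on a common plateau. Away from it, their correlation obeys a bound computed from bulk curves, and that bound can be attained.

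The proof also shows what a measured link means. For the binary overlap, and up to the errors in Theorem 1, the covariance is
$$
Q\bar f\,(1/q_*-1)+\langle M^\perp A^\perp\rangle .
$$
The first term is universal and nonnegative. It arises because the cavity and the trajectory remember the same vibration-averaged profile. The second asks whether the regions that lose this profile in the cavity are also those that lose it in time. Its sign depends on the system. A positive measured coefficient therefore does not by itself show that amorphous order controls activated relaxation. Subtracting the first term would test that stronger claim.

Our results do not reproduce the numerical value in Ref. [12]. We use scalar-product overlaps rather than its interpolated field, and our strongest statement at $t\sim\tau_\alpha$ concerns the Pearson coefficient of the binary overlap. The constant in Eq. (5) is not optimized, although the left side of that equation can be measured from short runs and used in its place. We also give no estimate of $\tau_*$, and do not prove that a given liquid reaches it. Extending Theorem 1 to hard spheres, and Theorem 2 to Newtonian dynamics, remains open.

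## References

[1] L. Berthier and G. Biroli, Rev. Mod. Phys. **83**, 587 (2011).

[2] M. Pica Ciamarra, arXiv:2610.36071.

[3] A. Widmer-Cooper, P. Harrowell, and H. Fynewever, Phys. Rev. Lett. **93**, 135701 (2004).

[4] A. Widmer-Cooper and P. Harrowell, Phys. Rev. Lett. **96**, 185701 (2006).

[5] R. M. Alkemade, F. Smallenburg, and L. Filion, arXiv:2301.13106.

[6] G. Jung *et al.*, arXiv:2311.14752.

[7] J.-P. Bouchaud and G. Biroli, J. Chem. Phys. **121**, 7347 (2004).

[8] A. Montanari and G. Semerjian, J. Stat. Phys. **125**, 23 (2006).

[9] L. Berthier, P. Charbonneau, and S. Yaida, J. Chem. Phys. **144**, 024501 (2016).

[10] B. Guiselin, G. Tarjus, and L. Berthier, arXiv:2201.10183.

[11] G. M. Hocky, D. Coslovich, A. Ikeda, and D. R. Reichman, Phys. Rev. Lett. **113**, 157801 (2014).

[12] P. Charbonneau, E. Dyer, J. Lee, and S. Yaida, arXiv:1309.5085.

[13] S. Franz, G. Parisi, F. Ricci-Tersenghi, and T. Rizzo, Eur. Phys. J. E **34**, 102 (2011).

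[14] W. Kob and H. C. Andersen, Phys. Rev. Lett. **73**, 1376 (1994).

[15] D. Ruelle, Commun. Math. Phys. **18**, 127 (1970).

[16] C. Marchioro, A. Pellegrinotti, M. Pulvirenti, and L. Triolo, J. Stat. Phys. **19**, 499 (1978).

[17] P. Buttà, E. Caglioti, S. Di Ruzza, and C. Marchioro, arXiv:math-ph/0607023.

[18] P. Mazur, Physica **43**, 533 (1969).

[19] S. Albeverio, Yu. G. Kondratiev, and M. Röckner, J. Funct. Anal. **157**, 242 (1998).

[20] T. J. Lyons and W. Zheng, Astérisque **157–158**, 249 (1988).

[21] G. Tarjus and D. Kivelson, J. Chem. Phys. **103**, 3071 (1995).

[22] M. Wyart and M. E. Cates, Phys. Rev. Lett. **119**, 195501 (2017).
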